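\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HT}{\mathrm{H10}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\amult}{amult}
\DeclareMathOperator{\pmult}{pmult}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

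\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}

\title[Shortest primary decompositions]{Shortest primary decompositions:\\ universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primary decomposition is shortest if the sum of the multiplicities of its components is as small as possible. We prove that finding one for ideals in $n\ge3$ variables over a field $\kk$ is equivalent to Hilbert's tenth problem over $\kk(t_1,\ldots,t_{n-3})$, and we prove the corresponding theorem for modules. Over $\QQ$, it follows that an algorithm for ideals exists exactly when $n\le2$. We also show that no algorithm comes within any constant factor of the optimum, even for ideals that are described by two differential operators. Finally, we answer a question of Chen and Cid-Ruiz by showing that sets of Noetherian operators cannot be recognized algorithmically.
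\end{abstract}

\maketitle

\section{Introduction}

Primary decomposition in a polynomial ring has been an effective procedure since the work of Hermann \cite{Her} and Seidenberg \cite{Sei}. Its output is not determined by its input. An embedded prime admits infinitely many primary components, of arbitrarily large multiplicity, and an algorithm has to choose one. In this paper, we determine when that choice can be made optimally.

Let $R=\kk[x_1,\ldots,x_n]$ and let $U\subsetneq R^r$ be a submodule. The \emph{size} of a primary decomposition of $U$ is the sum of the multiplicities of its components. We write $\pmult(U)$ for the least size, and we call a decomposition of that size \emph{shortest}. Our main result, Theorem~\ref{thm:main}, shows that computing shortest decompositions is Turing equivalent to Hilbert's tenth problem over $\kk(t_1,\ldots,t_{n-3})$ for ideals, and over $\kk(t_1,\ldots,t_{n-2})$ for modules. For $\QQ$, for finite fields and for the real algebraic numbers, this gives the exact number of variables at which algorithms cease to exist (Corollary~\ref{cor:main}). In particular, by the recent negative solution of Hilbert's tenth problem over $\QQ$ \cite{OAI,BB}, \emph{no algorithm finds shortest primary decompositions of ideals in $\QQ[x,y,z]$}. Our second result, Theorem~\ref{thm:approx}, shows that over $\QQ$ and $\overline\QQ$ \emph{no algorithm stays within a constant factor of the least size}.

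\medskip

The choice of embedded components has been studied from several sides. Ortiz \cite{Ort} selected canonical components by first minimizing the index of nilpotency, and these can be computed with local dual spaces \cite{CHL}. Heinzer, Ratliff and Shah \cite{HRS} investigated the components that are maximal under inclusion. Yao \cite{Yao} proved that components at different primes can be chosen independently. The algorithms in \cite{EHV} and \cite[\S2]{CC} obtain an embedded component from a sufficiently high ordinary or bracket power of the prime, without minimizing its multiplicity. We know of no earlier work on the computability of $\pmult$.

Size has a natural differential meaning. Suppose that $\kk$ has characteristic zero, and let $D_n=R\langle\partial_{x_1},\ldots,\partial_{x_n}\rangle$. By the representation theorem of \cite{CHS,CC}, a $\pp$-primary submodule of multiplicity $m$ has the form
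\begin{equation}\label{eq:sol}
\{w\in R^r\mid \delta_1(w),\ldots,\delta_m(w)\in\pp\}
\end{equation}
for suitable \emph{Noetherian operators} $\delta_i\in (D_n)^r$. Thus $\pmult(U)$ counts the operators in the most economical description of $U$ obtained one component at a time. Cid-Ruiz and Sturmfels \cite{CS} introduced \emph{differential primary decompositions}, in which the operators at one prime need not define a submodule. They proved that the least number of operators is then the arithmetic multiplicity $\amult(U)$, and Chen and Cid-Ruiz \cite[Algorithm~4.9]{CC} gave an algorithm attaining it for every module. Our results show that this algorithm has no classical counterpart, not even an approximate one. The following example shows where the difficulty comes from.

\begin{example}\label{ex:intro}
Let $a\in\QQ$ be nonzero and let
$$I_a=\big(ax^2+ay^2-z^2,\ xz^2,\ yz^2,\ z^3\big)\subset\QQ[x,y,z].$$
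Its associated primes are $\pp=(x^2+y^2,z)$ and $\mm=(x,y,z)$. A minimal differential primary decomposition is given, for every $a$, by
$$I_a=\{f\mid f\in\pp,\ \ \partial_zf\in\pp,\ \ (\partial_x^2+a\partial_z^2)f\in\mm\}.$$
On the other hand, $\pmult(I_a)$ equals $5$ if $a$ is a sum of two rational squares, and equals $6$ otherwise (see Example~\ref{ex:conic}).
\end{example}

In Theorem~\ref{thm:univ} we replace the conic behind this example by an arbitrary variety, without increasing the number of variables. This is analogous to the universality theorems for minimum rank and tensor rank in \cite{BFS,Shi}. Ruling out approximation requires more, because a point of small degree can be almost as useful as a rational point. We therefore prove a gap version of Hilbert's tenth problem (Theorem~\ref{thm:gap}): over a suitable rational function field, no algorithm separates the varieties with a rational point from those with no point of degree at most $K$.

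The differential description has an algorithmic limit of its own. In \cite[Remark~4.3]{CC}, Chen and Cid-Ruiz raise the problem of deciding whether the space \eqref{eq:sol} is a submodule for given operators in $(D_n)^r$. Theorem~\ref{thm:recog} shows that this problem is undecidable.

\begin{example}
Let $\pp=(y)\subset\QQ[x_1,x_2,y]$ and let $a$ be a positive integer. For
$$\delta_1=1,\qquad \delta_2=\big((x_1\partial_{x_1})^2-a(x_2\partial_{x_2}+1)^2\big)\partial_y,$$
the space \eqref{eq:sol} is an ideal if and only if $\sqrt a$ is irrational.
\end{example}

\medskip

The paper is organized as follows. In Section~\ref{sec:alg}, we reduce shortest decompositions to rational points and give a closed formula in codimension two. In Section~\ref{sec:main}, we prove the universality theorem and our main result. Section~\ref{sec:approx} deals with approximation, and Section~\ref{sec:recog} with the recognition of Noetherian operators. Section~\ref{sec:ex} contains examples.

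\section{A general algorithm with an oracle}\label{sec:alg}

We first show that the problem is local, and that it can be solved if one can test for rational points.

\begin{setup}\label{setup}
The following conventions hold throughout.
\begin{itemize}
\item[--] The field $\kk$ is computable and perfect, and has an algorithm for factoring univariate polynomials. Then syzygies, saturations, associated primes, multiplicities and some primary decomposition are computable over $R=\kk[x_1,\ldots,x_n]$; see \cite{Sei,EHV} and \cite[\S2]{CC}.
\item[--] For $U\subsetneq R^r$ we put $M=R^r/U$ and decompose $0$ in $M$. A primary decomposition has one component for each $\pp\in\Ass(M)$.
\item[--] The multiplicity of a $\pp$-primary submodule $Q\subset M$ is $\len(M_\pp/Q_\pp)$. We write $H_\pp=H^0_\pp(M_\pp)$, so that $\amult(U)=\sum_\pp\len(H_\pp)$.
\item[--] For a computable field $\FF$, the problem $\HT(\FF)$ asks whether a given finite system of polynomial equations with coefficients in $\FF$ has a solution in $\FF$.
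\end{itemize}
\end{setup}

We call a $\pp$-primary submodule $Q\subset M$ a \emph{$\pp$-component} if $Q_\pp\cap H_\pp=0$. The name is justified by the following form of Yao's compatibility theorem.

\begin{lemma}[{cf. \cite[Theorem~1.1]{Yao}}]\label{lem:yao}
Choose a $\pp$-primary submodule $Q(\pp)\subset M$ for each $\pp\in\Ass(M)$. Their intersection is zero if and only if each $Q(\pp)$ is a $\pp$-component.
\end{lemma}

\begin{proof}
Let $N$ be the intersection. For $\qq\ne\pp$, the module $(M/Q(\qq))_\pp$ has no $\pp$-torsion, so $H_\pp\subseteq Q(\qq)_\pp$. Hence $N_\pp\cap H_\pp=Q(\pp)_\pp\cap H_\pp$. Since $\Ass(N)\subseteq\Ass(M)$, the left side vanishes for all $\pp\in\Ass(M)$ exactly when $N=0$.
\end{proof}

Define the \emph{excess} of $M$ at $\pp$ by
$$\exc_\pp(M):=\min\big\{\len\big(M_\pp/(Q_\pp+H_\pp)\big)\mid Q\text{ is a $\pp$-component}\big\}.$$
It depends only on $M_\pp$, and Lemma~\ref{lem:yao} gives
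\begin{equation}\label{eq:excess}
\pmult(U)=\amult(U)+\sum_{\pp\in\Ass(M)}\exc_\pp(M).
\end{equation}
In small codimension the excess can be written down. Here $e(J;O)$ denotes the Hilbert--Samuel multiplicity.

\begin{proposition}\label{prop:small}
Let $\pp\in\Ass(M)$.
\begin{enumerate}
\item If $\pp$ is a minimal prime of $M$, or if $\codim\pp\le1$, then $\exc_\pp(M)=0$.
\item Let $M=R/I$, and let $\pp$ be an embedded prime of codimension two with infinite residue field. Write $I_\pp=fJ$, where $f$ is a greatest common divisor of the generators. Then $\exc_\pp(M)=e\big(J;R_\pp/(f)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Either $H_\pp=M_\pp$, or $R_\pp$ is a discrete valuation ring. In both cases $H_\pp$ has a complement in $M_\pp$, and we take it as $Q_\pp$.

(2) Put $S=R_\pp$ and $O=S/(f)$. The ideal $J$ is primary to the maximal ideal, $f$ is not a unit, and $H_\pp=(f)/fJ$. We must minimize $\len(O/QO)$ over the proper ideals $Q\subset S$ of finite colength with $(Q:f)=J$.

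Choose $h\in J$ that generates a reduction of $JO$. Then $f,h$ is a regular sequence, so $Q=fJ+(h)$ satisfies $Q\cap(f)=fJ+(fh)=fJ$. For this choice, $\len(O/QO)=e(J;O)$.

Now let $Q$ be arbitrary, and let $q$ be a column of elements of $Q$ generating $QO$. As an $S$-module, $QO$ is torsion of projective dimension one. Its relations are therefore the rows of a square matrix $\Sigma$. Since $QO$ agrees with $O$ in codimension one, we may scale a row so that $\det\Sigma=f$. We have $\Sigma q=fv$ for a column $v$ with entries in $(Q:f)=J$, and hence $q=\operatorname{adj}(\Sigma)v$. Each column of $\operatorname{adj}(\Sigma)$ is killed by $\Sigma$ modulo $f$, so it defines a homomorphism $QO\to O$. Thus the inclusion $QO\subset O$ lies in $J\cdot\Hom_O(QO,O)$.

Take a nonzerodivisor $a\in QO$. Evaluation at $a$ identifies $\Hom_O(QO,O)$ with $\nn=(a:_OQO)$, and we obtain $a\in J\nn$. In a one-dimensional Cohen--Macaulay local ring, multiplicity is additive on products of ideals and is at least the colength. So
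$$\len(O/(a))=e(a;O)\ge e(J;O)+e(\nn;O)\ge e(J;O)+\len(O/\nn).$$
Duality in the Gorenstein ring $O/(a)$ gives $\len(O/QO)=\len(\nn/(a))\ge e(J;O)$.
\end{proof}

\begin{algorithm}[Shortest primary decomposition]\label{algo}\hfill\\
{\sc Input:} A submodule $U\subsetneq R^r$ and an oracle for $\HT(\kk(t_1,\ldots,t_e))$, where $e=n-3$ if $r=1$ and $e=n-2$ otherwise. No oracle is needed if $e<0$.\\
{\sc Output:} A shortest primary decomposition of $U$.

For each $\pp\in\Ass(M)$, do the following.
\begin{enumerate}
\item If Proposition~\ref{prop:small} applies, compute $m=\len(H_\pp)+\exc_\pp(M)$ and go to step (4).
\item Choose a maximal set of variables that is algebraically independent modulo $\pp$. Let $\LL$ be the field it generates over $\kk$, and let $\nu$ be the degree over $\LL$ of the residue field of $\pp$.
\item Find the least $m$ such that $H_\pp$ injects into $M_\pp/\pp^mM_\pp$, and this quotient has an $\LL$-subspace of codimension at most $m\nu$ that is stable under $x_1,\ldots,x_n$ and meets $H_\pp$ trivially.
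\item Enumerate the submodules of $M$ until a $\pp$-component of multiplicity $m$ appears, and output its preimage in $R^r$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness of Algorithm~\ref{algo}]
In step (1), the number $e(J;O)$ is found by searching for $h\in J$ and $j$ with $hJ^jO=J^{j+1}O$; it then equals $\len(O/(h))$.

A submodule of $M_\pp$ of colength at most $m$ contains $\pp^mM_\pp$. So step (3) finds the least multiplicity of a $\pp$-component. The space $M_\pp/\pp^mM_\pp$ has finite dimension over $\LL$, and for fixed $m$ the existence of the subspace is an existential sentence over $\LL$. Such a sentence is effectively equivalent to the solvability of a polynomial system. If $\LL$ is finite, we search exhaustively. Otherwise $\LL$ is an infinite rational function field in at most $e$ variables, and a system over $\LL$ is solvable in $\LL$ exactly when it is solvable in $\kk(t_1,\ldots,t_e)$, by specialization of the extra variables. So the oracle decides it. Step (4) terminates, and Lemma~\ref{lem:yao} finishes the proof.
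\end{proof}

\section{A universality theorem for embedded components}\label{sec:main}

Our main result says that the oracle in Algorithm~\ref{algo} is exactly what the problem requires.

\begin{theorem}\label{thm:main}
Fix $\kk$ and $n$.
\begin{enumerate}
\item[(a)] For $n\ge3$, computing shortest primary decompositions of ideals of $R$ is Turing equivalent to $\HT(\kk(t_1,\ldots,t_{n-3}))$. For $n\le2$ there is an algorithm.
\item[(b)] For $n\ge2$, computing shortest primary decompositions of submodules of free $R$-modules of finite rank is Turing equivalent to $\HT(\kk(t_1,\ldots,t_{n-2}))$. For $n\le1$ there is an algorithm.
\end{enumerate}
Both statements remain true if only the number $\pmult(U)$ is required, and if the input is restricted to have two associated primes, each generated by a subset of the variables.
\end{theorem}

\begin{corollary}\label{cor:main}
The existence of an algorithm for shortest primary decompositions in $n$ variables is given by the following table.
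\begin{center}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{ideals}&\multicolumn{2}{c}{modules}\\
$\kk$& exists & does not exist & exists & does not exist\\ \hline
$\QQ$ & $n\le2$ & $n\ge3$ & $n\le1$ & $n\ge2$\\
finite, or $\overline\QQ\cap\mathbb R$ & $n\le3$ & $n\ge4$ & $n\le2$ & $n\ge3$\\
$\overline\QQ$ & $n\le3$ & $n\ge5$ & $n\le2$ & $n\ge4$
\end{tabular}
\end{center}
The two missing cases are equivalent to $\HT(\overline\QQ(t))$.
\end{corollary}

\begin{setup}\label{setup:univ}
Let $\FF$ be any field, and put $B=\FF[x,y]$ and $A=\FF[x,y,z]$. In either ring, $\mm$ is the ideal of the variables, and we abbreviate $\exc_\mm$ to $\exc$. Let $X$ be the affine scheme defined by polynomials $g_1,\ldots,g_s\in\FF[u_1,\ldots,u_d]$ of degree at most two, with $d\ge1$. Every polynomial system can be put in this form by introducing unknowns for products.
\end{setup}

\begin{theorem}\label{thm:univ}
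From $g_1,\ldots,g_s$ one can construct
\begin{enumerate}
\item[(a)] a graded $B$-module $M$ with $\Ass(M)=\{(0),\mm\}$ and $\exc(M)\ge1$, and
\item[(b)] a homogeneous ideal $I\subset A$ and an integer $\mu$ with $\Ass(A/I)=\{(z),\mm\}$ and $\exc(A/I)\ge\mu$,
\end{enumerate}
such that each inequality is an equality if and only if $X(\FF)\ne\emptyset$. The construction is effective when $\FF$ is computable.
\end{theorem}

The proof has two parts. In \S\ref{sub:mod}, we encode $X$ in an extension of an ideal of $B$ by a module of finite length. In \S\ref{sub:ideal}, we realize this extension as a direct summand of $\ccc/z\ccc$ for an ideal $\ccc\subset A$.

\subsection{Modules in two variables}\label{sub:mod}

As in minimum rank problems \cite{BFS,Shi}, we first turn the equations into linear conditions on a matrix of rank one. Take unknowns $\xi=(\xi_0,\ldots,\xi_d)$ and $w=(w_0,\ldots,w_d)$. Let $\beta_1=\xi_0w_0$. Let $\beta_2,\ldots,\beta_q$ be the forms $\xi_0w_i-\xi_iw_0$ for $1\le i\le d$, together with the forms obtained from $g_1,\ldots,g_s$ by replacing each monomial $u_iu_j$ by $\xi_iw_j$, where $u_0=1$. The solutions of
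\begin{equation}\label{eq:bilinear}
\beta_1(\xi,w)=1,\qquad \beta_2(\xi,w)=\cdots=\beta_q(\xi,w)=0
\end{equation}
are the pairs $\xi=c^{-1}(1,u)$, $w=c(1,u)$ with $c\in\FF^*$ and $u\in X(\FF)$.

Let $E=\bigoplus_jE_j$, with $E_j=\Hom_\FF(B_j,\FF)$, be the injective hull of $B/\mm$, on which $B$ acts by contraction. Let $\sigma\in E_0$ be the functional with $\sigma(1)=1$, and put $H=E_{<d}$. We identify $w\in\FF^{d+1}$ with the element of $E_d$ given by $w(x^{d-l}y^l)=w_l$. There are then unique forms $\Phi_{ij}\in B_d$ with
$$\sum_{i=0}^d\xi_i\,\Phi_{ij}\cdot w=\beta_j(\xi,w)\,\sigma\qquad(1\le j\le q).$$

Put $\nu=q+d+1$, $r=q+2d+2$ and $N=2r$. In the free module with basis $\epsilon_0,\ldots,\epsilon_\nu$, consider the elements
\begin{align*}
\rho_j&=x^{d+1}\epsilon_{j-1}+y^{d+1}\epsilon_j+\textstyle\sum_{i=0}^d\Phi_{ij}\,\epsilon_{q+1+i} &&(1\le j\le q),\\
\rho_{q+1}&=x^{N+1}\epsilon_q+y^N\epsilon_{q+1},\\
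\rho_j&=x^N\epsilon_{j-1}+y^N\epsilon_j &&(q+2\le j\le\nu).
\end{align*}
We define
$$M:=\big(B^{\nu+1}\oplus H\big)\big/\big\langle\rho_1-\sigma,\ \rho_2,\ldots,\rho_\nu\big\rangle.$$
Let $D=(d+1)(q+N)+1$. The module $M$ is graded if we put $\epsilon_0,\ldots,\epsilon_q$ in degree $D-1$, the other $\epsilon_i$ in degree $D$, and $E_j$ in degree $D+d-j$.

Consider the matrix with columns $\rho_1,\ldots,\rho_\nu$. Deleting its last row leaves a triangular matrix with determinant $x^D$. Deleting its first row leaves a matrix that is triangular modulo $x$, with powers of $y$ on the diagonal. So its maximal minors generate an $\mm$-primary ideal $\aaa$. By the Hilbert--Burch theorem, the $\rho_j$ are linearly independent and their cokernel is $\aaa$. We obtain an exact sequence of graded modules, with maps of degree zero,
\begin{equation}\label{eq:ext}
0\longrightarrow H\longrightarrow M\stackrel{\theta}{\longrightarrow}\aaa\longrightarrow0.
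\end{equation}
In particular, $H=H^0_\mm(M)$ and $\Ass(M)=\{(0),\mm\}$.

\begin{proposition}\label{prop:module}
We have $\exc(M)\ge1$, with equality if and only if \eqref{eq:bilinear} has a solution over $\FF$.
\end{proposition}

\begin{proof}
Let $Q$ be an $\mm$-component with $\len(M/(Q+H))\le1$. Since $E$ is injective and $Q\cap H=0$, there is a homomorphism $\psi:M\to E$ that kills $Q$ and is the inclusion on $H$. Then $\psi(M)/H$ has length at most one. As $(H:_E\mm)=E_{\le d}$, we have $\psi(M)=H+\FF w$ for some $w\in E_d$. Write $\psi(\epsilon_{q+1+i})\equiv\xi_iw$ modulo $H$. Forms of degree $d+1$ kill $E_{\le d}$, and forms of degree $d$ kill $H$. Hence $\psi(\rho_j)=\beta_j(\xi,w)\sigma$ for $j\le q$, and the relations of $M$ show that $(\xi,w)$ solves \eqref{eq:bilinear}. In particular $w\ne0$, so $M\ne Q+H$.

Conversely, let $(\xi,w)$ be a solution. Define $\psi$ as the inclusion on $H$, and set $\psi(\epsilon_i)=0$ for $i\le q$ and $\psi(\epsilon_{q+1+i})=\xi_iw$. The same computation shows that $\psi$ respects the first $q$ relations. It respects the others because $N>d$. Its image is $H+\FF w$, so $Q=\ker\psi$ is an $\mm$-component with $\len(M/(Q+H))=1$.
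\end{proof}

\subsection{Ideals in three variables}\label{sub:ideal}

By Proposition~\ref{prop:small}, ideals in two variables do not behave like the module above. We now show that one more variable is enough.

\begin{proposition}\label{prop:embed}
Let $M$ be a graded $B$-module in an exact sequence \eqref{eq:ext}, where $H\neq0$ has finite length and $\aaa\subset B$ is $\mm$-primary. Suppose that $M$ has $r$ homogeneous generators with degrees in $[a,b)$, that $H$ vanishes in degrees at least $b$, and that $a\ge r(b-a+1)$. Then there is a homogeneous $\mm$-primary ideal $\ccc\subset A$ with image $\aaa$ in $B=A/(z)$ such that
$$\ccc/z\ccc\cong M\oplus T$$
for a $B$-module $T$ of finite length supported at $\mm$. Moreover,
$$\exc(A/z\ccc)=\len(B/\aaa)+\exc(M).$$
\end{proposition}

\begin{proof}
Put $\lambda=b-a+1\ge2$. Let $\pi:P\to M$ be a graded surjection, where $P$ is free with basis $e_1,\ldots,e_r$ of degrees $a_i\in[a,b)$, and let $Z=\ker\pi$. Define a homogeneous $A$-linear map
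$$\varphi:P[z]\to A,\qquad e_i\mapsto\theta\pi(e_i)+x^{a_i-i\lambda}z^{i\lambda}.$$
It has the following two properties.
\begin{enumerate}
\item[(i)] For $v\in P$ we have $\varphi(v)\equiv\theta\pi(v)$ modulo $z^2$. In particular, $\varphi(Z)\subseteq(z^2)$.
\item[(ii)] The map $\varphi$ is injective in degrees at most $b$. Indeed, if $\sum p_ie_i$ has degree at most $b$, then $\deg p_i<\lambda$. The terms of its image with $z$-exponent in $[i\lambda,(i+1)\lambda)$ then add up to $p_ix^{a_i-i\lambda}z^{i\lambda}$.
\end{enumerate}
We set
$$\ccc:=\varphi(P[z])+z^{-1}\varphi(Z[z])+z\,\mm^{b-1}.$$
By (i), this is a homogeneous ideal with image $\aaa$ in $B$. It contains $z^b$, so it is $\mm$-primary. Since $\varphi(Z)\subseteq z\ccc$, the restriction of $\varphi$ to $P$ induces a map $\iota:M\to\ccc/z\ccc$.

We construct a retraction degree by degree. For $c\in\ccc_j$, let $\bar c\in\aaa_j$ be its image. Suppose first that $j<b$. Then $zc\in\varphi(zP[z]+Z[z])$. By (ii), there is a unique $v=v_0+v_1z+\cdots\in P[z]$ of degree $j+1$ with $zc=\varphi(v)$, and it has $v_0\in Z$. Put $\tau(c)=\pi(v_1)$. Reducing $zc=\varphi(v)$ modulo $z^2$ and using (i), we get $\theta\tau(c)=\bar c$. If $j\ge b$, then $\theta:M_j\to\aaa_j$ is bijective, and we define $\tau(c)$ by the equation $\theta\tau(c)=\bar c$.

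We claim that $\tau(xc)=x\tau(c)$, $\tau(yc)=y\tau(c)$ and $\tau(zc)=0$. If $j+1<b$, this follows from the uniqueness of $v$ and from $\pi(v_0)=0$. If $j+1\ge b$, the equations hold after applying $\theta$, which is injective in that degree. Thus $\tau$ induces a $B$-linear map $\ccc/z\ccc\to M$. It satisfies $\tau(\varphi(e_i))=\pi(e_i)$, so $\tau\iota$ is the identity. Its kernel $T$ is contained in $(z)/z\ccc\cong A/\ccc$. This proves the first assertion.

We have $H^0_\mm(A/z\ccc)=(z)/z\ccc$. So the $\mm$-components of $A/z\ccc$ correspond to the $\mm$-primary ideals $Q$ with $Q\cap(z)=z\ccc$. Each of these lies in $(Q:z)=\ccc$. The $\mm$-torsion of $\ccc/z\ccc$ is $(\ccc\cap(z))/z\ccc$, with quotient $\aaa$. Hence $Q\mapsto Q/z\ccc$ is a bijection onto the $\mm$-components of $\ccc/z\ccc$, and
$$\exc(A/z\ccc)=\len(B/\aaa)+\exc(M\oplus T).$$
Finally, $\exc(M\oplus T)=\exc(M)$. Indeed, a component $Q'$ of $M$ gives the component $Q'\oplus0$. Conversely, the projection to $M$ of a component of $M\oplus T$ is a component of $M$ with the same image in $\aaa$.
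\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Part (a) is Proposition~\ref{prop:module}. The module $M$ is generated by the $\epsilon_i$ and a basis of $E_{d-1}$. These are $\nu+1+d=r$ elements, with degrees between $D-1$ and $D+1$. Take $a=D-1$ and $b=D+d+1$. Then $H$ vanishes in degrees at least $b$, and
$$a\ge(d+1)N=(2d+2)r\ge(d+3)r=r(b-a+1).$$
So Proposition~\ref{prop:embed} applies, and part (b) holds with $I=z\ccc$ and $\mu=\len(B/\aaa)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{algo} gives one reduction in each part, as well as the assertions for small $n$. For the other reduction in (a), let $\FF=\kk(t_1,\ldots,t_{n-3})$ and write $R=\kk[t_1,\ldots,t_{n-3},x,y,z]$. Given a system $X$ over $\FF$, compute $I$ and $\mu$ as in Theorem~\ref{thm:univ}(b), and compute the contraction $U=I\cap R$. Its associated primes are $(z)$ and $(x,y,z)$, and $R/U$ has the same localization at $(x,y,z)$ as $A/I$. By \eqref{eq:excess},
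$$X(\FF)\ne\emptyset\iff\pmult(U)=\amult(U)+\mu.$$
The number $\amult(U)$ is computable, and a shortest decomposition determines $\pmult(U)$. This proves (a). For (b), take $\FF=\kk(t_1,\ldots,t_{n-2})$ and contract the relations of the module in Theorem~\ref{thm:univ}(a) in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The problem $\HT(\kk)$ is decidable for finite, real closed and algebraically closed $\kk$. It is undecidable for $\kk(t)$ when $\kk$ is formally real \cite{Den} or finite \cite{Phe,Vid}, and for $\QQ$ \cite{OAI,BB}. Kim and Roush \cite{KR} proved that solvability in $\mathbb C(t_1,t_2)$ of equations with coefficients in $\ZZ[t_1,t_2]$ is undecidable. By the Nullstellensatz, applied to solutions of bounded degree, this is the same as solvability in $\overline\QQ(t_1,t_2)$. Undecidability passes from an infinite field to its rational function fields by specialization. Now apply Theorem~\ref{thm:main}.
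\end{proof}

\begin{remark}
The recent preprints \cite{OAI,BB} are needed only for ideals in three variables and modules in two variables over $\QQ$. To our knowledge, the decidability of $\HT(\overline\QQ(t))$ is still open.
\end{remark}

\section{Approximate algorithms}\label{sec:approx}

In this section, $\kk$ is either $\QQ$ or a computable algebraically closed field of characteristic zero. The number of variables is now part of the input.

\begin{theorem}\label{thm:approx}
Let $C$ be any constant. There is no algorithm that returns, for every polynomial ideal $I$ over $\kk$ with $\amult(I)=2$, a primary decomposition of size at most $C\cdot\pmult(I)$.
\end{theorem}

We deduce this from the following gap theorem.

\begin{theorem}\label{thm:gap}
For each integer $K\ge2$ there are a field $\FF=\kk(t_1,\ldots,t_e)$ and an algorithm that assigns to each Diophantine equation an affine scheme $X$ of finite type over $\FF$, with the following properties.
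\begin{enumerate}
\item If the equation has a solution in integers, then $X(\FF)\ne\emptyset$.
\item If it has none, then $X(\LL)=\emptyset$ for every field extension $\LL/\FF$ of degree at most $K$.
\end{enumerate}
\end{theorem}

\subsection{Small components vs points of small degree}

The commuting operators in the next proof are built as in the flat extension theorem of Curto and Fialkow \cite{CF}.

\begin{proposition}\label{prop:two}
Let $X$ be as in Setup~\ref{setup:univ} over $\FF=\kk(t_1,\ldots,t_e)$, and let $K\ge1$ and $m\ge4K$. One can compute a polynomial ideal $I$ over $\kk$ with $\amult(I)=2$ such that:
\begin{enumerate}
\item if $X(\FF)\ne\emptyset$, then $\pmult(I)\le m+2$;
\item if $X$ has no closed point of degree at most $K$, then $\pmult(I)\ge(K+1)(m-4K+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the $g_j$ are nonzero and have coefficients in $\kk[t]$. Put $\gamma_0=x_0^m$. Let $\gamma_1,\ldots,\gamma_q\in\kk[t][x_0,\ldots,x_d]$ list the monomials of degree $m+1$, and the products of the quadrics $x_0^2\,g_j(x/x_0)$ with the monomials of degree $m-2$. With new variables $a_j,b_j$ and $N=(K+1)m$, define in $R=\kk[t,x,a,b]$
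$$f_j=\gamma_j+a_j^Nb_j,\qquad \pp=(x,a,b),\qquad \qq=(f_0,\ldots,f_q),\qquad I=(f_1,\ldots,f_q)+\pp f_0.$$
If $S$ is a domain and $0\ne\gamma\in S$, then $a$ is a nonzerodivisor on $S[a,b]/(\gamma+a^Nb)$, and inverting it gives $S[a,a^{-1}]$. So this ring is a domain containing $S$. By induction, $(f_1,\ldots,f_q)\subsetneq\qq$ are prime ideals. They lie in $\pp^2$, so $\qq/I\cong R/\pp$. Thus $\Ass(R/I)=\{\qq,\pp\}$ and $\amult(I)=2$. The $\pp$-components correspond to the $\pp$-primary ideals $Q\supseteq I$ with $f_0\notin Q$.

(1) Let $u\in X(\FF)$. Map $R$ to $\FF[\varepsilon]/(\varepsilon^{m+1})$ by $x_0\mapsto\varepsilon$, $x_i\mapsto u_i\varepsilon$ and $a_j,b_j\mapsto0$. The kernel is a $\pp$-component of multiplicity $m+1$.

(2) Let $Q$ be a $\pp$-component and $S=R_\pp/Q_\pp$. We may assume that $\dim_\FF S\le N$. Then $a_j^N=0$ in $S$. So in $S$ we have $x_0^m\ne0$ and $\gamma_j=0$ for $j\ge1$. Choose an $\FF$-linear form $\omega$ on $S$ with $\omega(x_0^m)\ne0$. Let $W_i\subset\FF[u]$ be the space of polynomials of degree at most $i$. For $\deg(ww')\le m$, put
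$$\langle w,w'\rangle=\omega\big(x_0^m\,(ww')(x/x_0)\big).$$
Let $r_i$ be the rank of this form on $W_i$, so that $1=r_0\le r_1\le\cdots\le r_{2K}$.

Suppose that $r_{2K}\le K$. Then $r_i=r_{i+2}$ for some $i\le2K-2$. Let $\overline W$ be the quotient of $W_{i+2}$ by the radical of the form. Then $1\le\dim\overline W\le K$, and $W_i$ maps onto $\overline W$. Define $Y_l[w]=[u_lw]$ for $w\in W_{i+1}$. This is well defined, since $[w]=0$ implies $\langle u_lw,w'\rangle=\langle w,u_lw'\rangle=0$ for all $w'\in W_i$. Using representatives $w\in W_i$, we see that the operators $Y_l$ commute and that $g_j(Y)[w]=[g_jw]=0$. So $\overline W$ is a nonzero module over the coordinate ring of $X$, of dimension at most $K$. A simple quotient of it gives a closed point of degree at most $K$, a contradiction.

Therefore $r_{2K}\ge K+1$. Let $\nn$ be the maximal ideal of the subalgebra of $S$ generated by $x_0,\ldots,x_d$. Since $\nn^{m+1}=0$, the pairing of $W_i$ with $W_{m-i}$ factors through $\nn^i/\nn^{i+1}$ after homogenization. Hence $\dim_\FF\nn^i/\nn^{i+1}\ge K+1$ for $2K\le i\le m-2K$. Summing over $i$ gives the bound.
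\end{proof}

\subsection{An abelian variety that gains no rank}

Following Denef \cite{Den} and Kim and Roush \cite{KR}, we represent integers by multiples of a generic point of an elliptic curve. Their quadratic twists acquire new points over quadratic extensions. We use a twist by a large alternating group instead.

\begin{setup}\label{setup:gap}
Fix $K\ge2$ and a prime $\ell>K$, and put $N=\ell K^2$.
\begin{itemize}
\item[--] Let $\cE$ be the elliptic curve $y^2+y=x^3-x$, with origin $O$. It has no complex multiplication.
\item[--] Let $\cA=\{(p_1,\ldots,p_N)\in\cE^N\mid\sum p_i=O\}\cong\cE^{N-1}$.
\item[--] The alternating group $G$ on $N$ letters acts on $\cA$ by permuting coordinates. It is simple and has no proper subgroup of index at most $K$. The fixed group $\cA^G$ is killed by $N$.
\item[--] Suppose that $G$ acts on a function field $\LL$. A point of $\cA(\LL)$ is \emph{equivariant} if the corresponding rational map to $\cA$ commutes with $G$.
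\end{itemize}
\end{setup}

\begin{lemma}\label{lem:linear}
Let $V$ be a finite-dimensional vector space over a field $\Omega$ of characteristic zero, and let $1\le k\le K$. Let $T_1,\ldots,T_k$ be endomorphisms of $V$ such that $\sum_v\bigwedge^jT_v$ is a scalar for $1\le j\le k$. Then there are scalars $\lambda_v$ and a subspace $V'$ of dimension less than $K^2$ that contains the image of each $T_v-\lambda_v$.
\end{lemma}

\begin{proof}
It suffices to find $V'$ with $\dim V'<K^2$ and $T_va\in V'+\Omega a$ for all $a$ and $v$. Indeed, each $T_v$ then acts on $V/V'$ with every nonzero vector as an eigenvector, and hence as a scalar.

Suppose that no such $V'$ exists. We choose $a_i\in V$ and $b_i\in V^*$ for $i=1,\ldots,k$ in turn. Let $V_i$ be spanned by the vectors $a_j$ and $T_va_j$ with $j<i$, so that $\dim V_i\le(k+1)(k-1)<K^2$. By assumption, we can choose $a_i$, and $b_i$ vanishing on $V_i+\Omega a_i$, such that
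$$z_i:=\big(b_i(T_1a_i),\ldots,b_i(T_ka_i)\big)\in\Omega^k$$
is nonzero. For $\emptyset\ne S\subseteq\{1,\ldots,k\}$, apply $\sum_v\bigwedge^{|S|}T_v$ to $\bigwedge_{i\in S}a_i$ and pair the result with $\bigwedge_{i\in S}b_i$. The matrices $(b_i(T_va_j))$ are triangular, and $(b_i(a_j))$ is strictly triangular. It follows that the coordinatewise product $\prod_{i\in S}z_i$ has coordinate sum zero.

Let $Z_i$ be the span of these products for $\emptyset\ne S\subseteq\{1,\ldots,i\}$. The chain $0=Z_0\subseteq\cdots\subseteq Z_k$ lies in a hyperplane of $\Omega^k$, so $Z_i=Z_{i-1}$ for some $i$. Then $z_i\in Z_{i-1}$ and $z_iZ_{i-1}\subseteq Z_{i-1}$. So all positive powers of $z_i$ have coordinate sum zero. Newton's identities give $z_i=0$, a contradiction.
\end{proof}

The next proof combines traces of regular forms, as in Mumford's work on zero-cycles \cite{Mum}, with a lower bound of the kind used for essential dimension by Buhler and Reichstein \cite{BR}.

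\begin{proposition}\label{prop:rigid}
Let $\kappa$ be algebraically closed of characteristic zero, and let $\pi\in\cA(\kappa(\cA))$ be the generic point. Let $\LL/\kappa(\cA)$ be an extension of degree $k\le K$, with an action of $G$ extending the one on $\kappa(\cA)$. If $g\in\cA(\LL)$ is equivariant, then $Nk\cdot g\in\ZZ\pi$.
\end{proposition}

\begin{proof}
The sum of the conjugates of $g$ is an equivariant rational self-map of $\cA$. It is therefore the sum of a point of $\cA^G$ and an endomorphism commuting with $G$. This endomorphism is an integer $c$, because $\operatorname{End}(\cE)=\ZZ$ and the standard representation of $G$ is absolutely irreducible. Put $h=kg-c\pi$. Then $h$ is equivariant and the sum of its conjugates is constant. It suffices to show that $h\in\cA^G$. Let $\kappa(h)\subseteq\LL$ be the field of definition of $h$, which is stable under $G$.

\emph{Step 1: the transcendence degree of $\kappa(h)$ is less than $K^2$.}
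Let $\Omega$ be a Galois closure of $\LL/\kappa(\cA)$, and let $h_1,\ldots,h_k\in\cA(\Omega)$ be the conjugates of $h$. The space $V$ of regular one-forms on $\cA$ is the standard representation, and $\Omega\otimes_\kappa V$ is the space of differentials of $\Omega$ over $\kappa$. Pullback by $h_v$ thus defines an $\Omega$-linear endomorphism $T_v$ of $\Omega\otimes_\kappa V$.

For $\omega\in\bigwedge^jV$, the form $h^*\omega$ is regular on a smooth projective model of $\LL$. The trace of a regular form under a generically finite surjection of smooth projective varieties is regular \cite{Gri}. So $\sum_vh_v^*\omega\in\bigwedge^jV$. This operation commutes with $G$. For $j\le k<(N-1)/2$, the representation $\bigwedge^jV$ of $G$ is irreducible, as the hook partition $(N-j,1^j)$ is not self-conjugate. Hence $\sum_v\bigwedge^jT_v$ is a scalar $c_j\in\kappa$. We have $c_1=0$, because $\sum_vh_v$ is constant.

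Take $\lambda_v\in\Omega$ and $V'$ from Lemma~\ref{lem:linear}. The quotient by $V'$ has dimension at least $k$, and its exterior powers give $\sum_v\lambda_v^j=c_j$ for $j\le k$. So the $\lambda_v$ are algebraic over $\kappa$ and lie in $\kappa$. Since $\dim V\ge2K^2$, the scalar $\lambda_v$ is the only one with $\rank(T_v-\lambda_v)<K^2$. The Galois group permutes the $T_v$ transitively and fixes $\kappa$, so all $\lambda_v$ are equal. They vanish because $c_1=0$. The rank of $T_1$ is the transcendence degree of $\kappa(h)$, and Step 1 follows.

\emph{Step 2: the action of $G$ on $\kappa(h)$ is not faithful.}
Let $\Gamma\cong(\ZZ/\ell)^{K^2}$ be a subgroup of $G$ generated by disjoint $\ell$-cycles. Choose local parameters at the origin of $\cA$ that are eigenvectors for $\Gamma$. Taking the lexicographically least exponent of a power series defines a $\Gamma$-invariant valuation of $\kappa(\cA)$ with residue field $\kappa$. It has at most $K<\ell$ extensions to $\LL$, so $\Gamma$ fixes each of them. Let $w$ be one. Its residue field is again $\kappa$, on which $\Gamma$ acts trivially.

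Suppose that $\Gamma$ acts faithfully on $\kappa(h)$. By Kummer theory, there are eigenvectors $f_1,\ldots,f_{K^2}\in\kappa(h)^*$ whose characters form a basis of the character group. If the values $w(f_i)$ were linearly dependent over $\ZZ$, then some product $\prod f_i^{n_i}$ with $\gcd(n_i)=1$ would be a unit for $w$. This unit would have a nontrivial character, which is impossible because its residue is fixed by $\Gamma$. So the values are independent, and the $f_i$ are algebraically independent over $\kappa$. This contradicts Step 1.

As $G$ is simple, it acts trivially on $\kappa(h)$. Equivariance now gives $h\in\cA^G$.
\end{proof}

Let $\FF'=\kk(\cA\times\cA)$, and let $\FF_0$ be the fixed field of $G\times G$. Let $P_1,P_2\in\cE(\FF')$ be the first coordinates of the two factors. If $\LL/\FF_0$ has degree at most $K$, then
$$\LL':=\LL\otimes_{\FF_0}\FF'$$
is a field, since $G\times G$ has no proper subgroup of index at most $K$. We identify $\LL'$ with a power of $\LL$ by fixing a basis of $\FF'$ over $\FF_0$. The field operations of $\LL'$ and the action of $G\times G$ are then given by polynomials over $\FF_0$. A relation on $\LL'$ will be called \emph{uniformly definable} if one existential formula with parameters in $\FF_0$ defines it in every such $\LL$.

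\begin{corollary}\label{cor:integers}
The subsets $\ZZ P_1$ and $\ZZ P_2$ of $\cE(\LL')$ are uniformly definable.
\end{corollary}

\begin{proof}
Let $\kappa_0$ be the function field of the second factor, and let $\kappa$ be its algebraic closure. Then $\LL'\otimes_{\kappa_0}\kappa$ is a product of at most $K$ fields, each of degree at most $K$ over $\kappa(\cA)$. The group $G\times1$ preserves each factor, and $\LL'$ embeds in each. Put $N'=N\cdot K!$. By Proposition~\ref{prop:rigid}, if $g\in\cA(\LL')$ is equivariant for $G\times1$, then its first coordinate $g_1$ satisfies $N'g_1\in\ZZ P_1$. The multiples of the first projection are equivariant. So $\ZZ P_1$ consists of the points $iP_1+N'g_1$ with $0\le i<N'$ and $g$ equivariant. This description is existential. The case of $P_2$ is symmetric.
\end{proof}

\subsection{Multiplication}

Kim and Roush \cite{KR} detect proportional points with a quadratic form. We need an obstruction of order $\ell$, so that it survives extensions of degree at most $K$. Over $\QQ$ we use the following results; the use of (b) in definability questions appears in \cite{Pop}. Write $H^3(\Omega)=H^3(\Omega,\mu_\ell^{\otimes2})$.

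\begin{enumerate}
\item[(a)] (\cite[Theorem~12.2]{MS}) Let $\cD$ be a central simple algebra of degree $\ell$ over a field $\Omega$ of characteristic zero. Then $f\in\Omega^*$ is a reduced norm of $\cD$ if and only if $(f)\cup[\cD]=0$ in $H^3(\Omega)$.
\item[(b)] (\cite[Theorem~0.8(2)]{Kat}) For a geometrically integral curve $Y$ over $\QQ$, the map $H^3(\QQ(Y))\to\prod_vH^3(\QQ_v(Y))$ is injective.
\item[(c)] (\cite[Proposition~5.2]{Kat}) Let $p\ne\ell$. A class in $H^3(\QQ_p(Y))$ is zero if its residues vanish at all codimension one points of a regular proper model over $\ZZ_p$.
\end{enumerate}

\begin{proposition}\label{prop:mult}
There is a uniformly definable relation $\Delta$ on $\cE(\LL')^2$ such that, for all integers $a,b,c$,
$$\Delta(aP_1+P_2,\ cP_1+bP_2)\iff c=ab.$$
\end{proposition}

\begin{proof}
Put $u=aP_1+P_2$ and $u'=cP_1+bP_2$. Then $u'=mP_1+bu$ with $m=c-ab$. We declare $\Delta$ to be true when $u'=O$, which means $b=c=0$. From now on $u'\ne O$. We may take $P_1$ and $u$ as two of the coordinates on $\cA\times\cA\cong\cE^{2N-2}$. Let $Z\cong\cE^{2N-3}$ be the divisor $\{u=O\}$. The function $x(u)$ has order $-2$ along $Z$. If $m\ne0$, then $x(u')$ is a unit along $Z$, with restriction $x(mP_1)$.

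\emph{Suppose that $\kk$ is algebraically closed.} Let $\Delta$ say that $x(u')$ is a norm from $\LL'[\vartheta]/(\vartheta^\ell-x(u))$. Equivalently, the symbol algebra $(x(u),x(u'))_\ell$ splits over $\LL'$. Since $[\LL':\FF']<\ell$, this happens exactly when it splits over $\FF'$. If $m=0$, the algebra is defined over the function field $\kk(u)$ of a curve, and it splits by Tsen's theorem. If $m\ne0$, its residue along $Z$ is the class of $x(mP_1)^{\pm2}$. This function has a zero or pole of order four, so it is not an $\ell$-th power, and the algebra does not split.

\emph{Suppose that $\kk=\QQ$.} Fix distinct primes $p,p'\equiv1\pmod\ell$ of good reduction for $\cE$. Fix an integer $r$ that is not an $\ell$-th power modulo $p$ or modulo $p'$. Let $\cD$ be a central division algebra over $\QQ$ of degree $\ell$ that is ramified exactly at $p$ and $p'$. At both primes it is split by adjoining $\sqrt[\ell]{r}$. Put
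$$f=1+pp'\,x(u),\qquad\phi=r+1/x(u').$$
Let $\Delta$ say that $f$ is a reduced norm of $\cD\otimes_\QQ\LL'[\vartheta]/(\vartheta^\ell-\phi)$. This condition is existential.

Assume that $m=0$, so that $u'=bu$ with $b\ne0$. The poles of $\phi\in\QQ(u)$ have order one or two. Hence $\vartheta^\ell=\phi$ defines a geometrically integral curve $Y$ covering $\cE$. By (a), it suffices to show that $\alpha=(f)\cup[\cD]$ vanishes over $\QQ(Y)$. By (b), it is enough to do so over $\QQ_p(Y)$ and $\QQ_{p'}(Y)$, and the two cases are symmetric. We apply (c). Let $w$ be the valuation at a codimension one point of a regular proper model over $\ZZ_p$.
\begin{itemize}
\item[--] If $w(p)>0$ and $w(x(u))\ge0$, then $f$ has residue $1$. So $f$ is an $\ell$-th power in the completion, and $\alpha$ vanishes there.
\item[--] If $w(p)>0$ and $w(x(u))<0$, then $u$ lies in the kernel of reduction at $w$, and so does $bu$. Thus $\phi=\vartheta^\ell$ is congruent to $r$. By Hensel's lemma, $r$ is an $\ell$-th power in the completion, which therefore splits $\cD$.
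\item[--] If $w(p)=0$, the residue field is a finite extension of $\QQ_p$, and the residue of $\alpha$ is $w(f)[\cD]$. If $w(f)\ne0$, then $u$ specializes to $O$ or to a point with $x=-1/(pp')$. Such a point lies in the kernel of reduction modulo $p$, and so does its multiple by $b$. As before, $r$ is an $\ell$-th power in the residue field, which splits $\cD$.
\end{itemize}
All residues vanish, so $\Delta$ holds.

Now assume that $m\ne0$. Consider the valuation of $\QQ(Z)$ given by the special fiber $\bar Z$ of $Z$ at $p$. The reduction $\bar\phi$ of $\phi|_Z$ is $r+1/x(mP_1)$. The ramification indices of multiplication by $m$ on the reduced curve are powers of $p$. So $\bar\phi$ has a pole of order prime to $\ell$. In particular, $\vartheta^\ell-\phi$ is irreducible over $\FF'$, and its successive reductions are irreducible over $\QQ(Z)$ and $\mathbb F_p(\bar Z)$. The same pole shows, by Kummer theory, that $r$ is not an $\ell$-th power in $\mathbb F_p(\bar Z)(\vartheta)$. Thus $\cD$ is still ramified at the extension of our valuation to $\QQ(Z)(\vartheta)$, and it does not split over this field.

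The valuation of $\FF'$ along $Z$ extends to $\FF'(\vartheta)$ without ramification and with residue field $\QQ(Z)(\vartheta)$. The residue of $(f)\cup[\cD]$ there is $-2[\cD]\ne0$. So this class is nonzero over $\FF'(\vartheta)$. It stays nonzero over the field $\LL'(\vartheta)$, whose degree over $\FF'(\vartheta)$ is prime to $\ell$. By (a), $\Delta$ fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Rewrite the Diophantine equation as a system of conditions $a=1$, $a+b=c$ and $ab=c$. Represent an integer $a$ by $aP_1$, using Corollary~\ref{cor:integers}. The first two kinds of condition are expressed by the group law. By Proposition~\ref{prop:mult}, the condition $ab=c$ holds exactly when some $P\in\ZZ P_2$ satisfies
$$\Delta(P_1+P_2,\ bP_1+P)\quad\text{and}\quad\Delta(aP_1+P_2,\ cP_1+P).$$
Indeed, the first relation forces $P=bP_2$. We thus compute an existential sentence over $\FF_0$ that holds in an extension of degree at most $K$ exactly when the equation is solvable in integers. Replacing inequations by equations for inverses, and disjunctions by products, turns it into an affine scheme $X_0$ over $\FF_0$.

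The field $\FF_0$ is finite over some $\FF=\kk(t_1,\ldots,t_e)$. Let $X$ be the Weil restriction of $X_0$ to $\FF$. Then $X(\FF)=X_0(\FF_0)$. A point of $X$ over an extension $\LL$ of degree at most $K$ gives a point of $X_0$ over a residue field of $\LL\otimes_\FF\FF_0$, which has degree at most $K$ over $\FF_0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Choose an integer $K\ge\max\{C,2\}$ and put $m=9K^2$. Then
$$(K+1)(m-4K+1)>K(m+2).$$
Given a Diophantine equation, compute $X$ by Theorem~\ref{thm:gap} and then $I$ by Proposition~\ref{prop:two}. An algorithm as in the statement would return a decomposition of size at most $K(m+2)$ exactly when the equation has an integer solution. This contradicts the unsolvability of Hilbert's tenth problem over $\ZZ$ \cite{Mat}.
\end{proof}

\section{Recognizing Noetherian operators}\label{sec:recog}

We turn to the problem in \cite[Remark~4.3]{CC}. For operators in a relative Weyl algebra, a criterion for \eqref{eq:sol} to be a primary ideal was given in \cite[Theorem~3.1]{CHS}. In the full Weyl algebra one may also differentiate along $V(\pp)$, and then no effective criterion exists. The encoding of Diophantine equations by Euler operators is a known device; see \cite{DL,AP}.

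\begin{theorem}\label{thm:recog}
Let $R=\QQ[x_1,\ldots,x_9,y]$ and $\pp=(y)$. No algorithm decides, for a given $\delta\in D_{10}$, whether
$$\{f\in R\mid f\in\pp\text{ and }\delta(f)\in\pp\}$$
is an ideal. No algorithm decides whether $\{1,\delta\}$ is a set of Noetherian operators for $(y^2)$.
\end{theorem}

\begin{proof}
Let $h\in\ZZ[u_1,\ldots,u_9]$ be nonzero, and put $\delta=h(x_1\partial_{x_1},\ldots,x_9\partial_{x_9})\,\partial_y$. We have $\delta(x^\alpha y)=h(\alpha)x^\alpha$, so the space in question is
$$(y^2)+\operatorname{span}_\QQ\{x^\alpha y\mid\alpha\in\NN^9,\ h(\alpha)=0\}.$$
If $h$ has no zero in $\NN^9$, this is $(y^2)$. If $h(\alpha)=0$, choose $\beta\in\NN^9$ with $h(\alpha+\beta)\ne0$. The space then contains $x^\alpha y$ but not $x^{\alpha+\beta}y$, so it is not an ideal. The existence of a zero in $\NN^9$ is undecidable by Matiyasevich's nine unknowns theorem \cite{Jon}.
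\end{proof}

\section{Examples}\label{sec:ex}

We close with one example on each side of the threshold in Theorem~\ref{thm:main}(a).

\begin{example}
Let $I=xy\cdot(x,y)^2\subset\QQ[x,y]$. The associated primes $(x)$, $(y)$ and $(x,y)$ contribute $1$, $1$ and $3$ to $\amult(I)=5$. By Proposition~\ref{prop:small}, the excess at the origin is $e\big((x,y)^2;\QQ[x,y]/(xy)\big)=4$. So $\pmult(I)=9$, and a shortest decomposition is
$$I=(x)\cap(y)\cap\big(I+(x^2+y^2)\big).$$
The first valid component of the form $I+(x,y)^j$ is $(x,y)^4$, and it gives size $12$.
\end{example}

\begin{example}\label{ex:conic}
Let $\FF$ have characteristic zero, let $a,b\in\FF^*$, and let
$$I=\big(ax^2+by^2-z^2,\ xz^2,\ yz^2,\ z^3\big)\subset A=\FF[x,y,z].$$
The saturation of $I$ is the complete intersection $J=(ax^2+by^2,z^2)$, and $J/I$ is spanned by $z^2$. The operator $\partial_x^2+a\partial_z^2$, evaluated at the origin, cuts $I$ out of $J$. The $\mm$-components correspond to the $\mm$-primary ideals $Q\supseteq I$ with $z^2\notin Q$.

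Each of them has multiplicity at least three. If equality holds, then $A/Q=\FF[z]/(z^3)$. Writing $x\equiv uz$ and $y\equiv vz$ modulo $z^2$, we find
$$au^2+bv^2=1.$$
Conversely, a solution gives the component $(x-uz,\ y-vz,\ z^3)$. If there is no solution in $\FF$, the least multiplicity is four, and it is attained by $(y,\ xz,\ ax^2-z^2)$.

For $\FF=\QQ$ and $b=a$, the ideal $J$ is primary of multiplicity two, and we recover Example~\ref{ex:intro}. For $\FF=\mathbb C(s,t)$ and $(a,b)=(s,t)$, the conic has no rational point. So the contraction of $I$ to $\mathbb C[s,t,x,y,z]$ needs an embedded component of multiplicity four, although multiplicity three suffices after specializing $s$ and $t$ to any nonzero complex numbers.
\end{example}

\end{document}
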